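\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}
\title{Natural boundaries of products of zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bhowmik and Schlage-Puchta proved that $\Re s=\frac12$ is the natural boundary of $\prod_\nu\zeta(\nu(s-\frac12)+\frac12)^{n_\nu}$ if $\zeta$ has infinitely many zeros off the critical line and $n_p>0$ for sufficiently many primes $p$. We obtain this boundary with no hypothesis on the zeros, for a class of exponents that includes every integer sequence with a rational, non-polynomial generating function, and also for all integer sequences outside a countable set. In the original setting we show that one prime in each interval $(x,(1+\epsilon)x)$ is enough. For real exponents the hypothesis on the zeros turns out to be necessary.
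\end{abstract}
\maketitle

\section{Introduction}

An Euler product can often be continued by writing it as an infinite product of zeta functions. To show that the continuation goes no further is usually much harder. Estermann \cite{Est} did this for $\prod_p h(p^{-s})$ with $h$ a non-cyclotomic integer polynomial, and Dahlquist \cite{Dahl} for more general analytic $h$; see \cite{Alb} for a survey and \cite{CV} for rational functions of several variables. Their method is to find zeros or poles that accumulate at the expected boundary.

A limiting case for this method is the product
\begin{equation}\label{eq:f}
f(s)=\prod_{\nu\geq1}\zeta\big(\nu(s-\tfrac12)+\tfrac12\big)^{n_\nu},
\qquad \sum_{\nu\geq 1}\frac{|n_\nu|}{2^{\epsilon\nu}}<\infty\ \text{ for all }\epsilon>0 .
\end{equation}
It occurs in the expansion of certain Euler products $\prod_pW(p,p^{-s})$, whose natural boundaries are the subject of \cite[Conjecture 1.11]{duSW}. For integers $n_\nu$ the function $f$ is meromorphic in $\Re s>\frac12$, but under the Riemann hypothesis it has no non-real zero or pole there.

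Bhowmik and Schlage-Puchta \cite[Theorem 1]{BSP} proved that $\Re s=\frac12$ is the natural boundary of $f$ under two assumptions. The first is that $\zeta$ has infinitely many zeros off the critical line. The second is that, for each $\epsilon>0$, the interval $(x,(1+\epsilon)x]$ contains $\gg x^{(\sqrt5-1)/2}\log^2x$ primes with $n_p>0$. We know of no later improvement; compare \cite{Bh,BSP2}.

Our main result dispenses with the first assumption. It applies to exponents of polynomial growth which correlate with some additive character and satisfy a mild condition at transcendental frequencies (Theorem~\ref{thm:main}). In place of zeros, the proof uses the growth of $f'/f$ near points such as $\frac12+2\pi ik/\log p$. For integer exponents, infinitely many of them non-zero, it follows unconditionally that either $f$ has the natural boundary $\Re s=\frac12$, or $\sum n_\nu u^\nu$ has the natural boundary $|u|=1$ (Corollary~\ref{cor:rational}). This settles all non-trivial periodic exponents, among them those of the product to which the criterion is applied in \cite{BSP}.

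We next keep the first assumption and weaken the second: a single prime in each interval suffices (Theorem~\ref{thm:off}). We then show, again unconditionally, that there are only countably many integer sequences for which the line is not the natural boundary (Theorem~\ref{thm:count}).

One would like to know that the only exceptions are the sequences which are ultimately zero. We have not proved this. We do show that, under the Riemann hypothesis, the corresponding statement for real exponents is false (Theorem~\ref{thm:real}), so a proof would have to use the integrality of the $n_\nu$. Nor do we settle the case of $\prod_p(1+p^{-s}+p^{1-2s})$, for a reason explained after Corollary~\ref{cor:rational}.

\section{An unconditional criterion}

We fix some notation for the whole paper. Put $w=s-\frac12$, $a_\nu=\nu n_\nu$, and
\[
L(z)=\frac{\zeta'}{\zeta}\Big(\frac12+z\Big),\qquad
F(w)=\frac{f'}{f}(s)=\sum_{\nu\geq1}a_\nu L(\nu w),\qquad
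G(u)=\sum_{\nu\geq1}a_\nu u^\nu .
\]
With $\beta=2^{-1/2}\log 2$ we have
\begin{equation}\label{eq:two}
L(z)=-\beta2^{-z}+O(3^{-\Re z})\qquad(\Re z\geq1).
\end{equation}
Hence $F$ is meromorphic in $\Re w>0$ for all real $n_\nu$ satisfying the growth condition in (\ref{eq:f}), which we always assume.

We say that $F$ is \emph{regular} at $i\tau$ if it extends holomorphically to a disc about $i\tau$. We call $\Re s=\frac12$ the natural boundary if $F$ is regular at no point $i\tau$ with $\tau>0$. Since zeros and poles are isolated and $F(\bar w)=\overline{F(w)}$, for integer exponents this says exactly that $f$ has no meromorphic continuation across any point of the line.

Let $\ZZ$ be the multiset of the numbers $z=\rho-\frac12$, where $\rho$ runs over the non-trivial zeros of $\zeta$, and write $\gamma=\Im z$. There are $O(\log(T+2))$ zeros with $|\gamma-T|\leq1$, and for fixed $\tau>0$ we have
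\begin{equation}\label{eq:partial}
L(v)=\sum_{|\gamma-\Im v|\leq1}\frac1{v-z}+O\big(\log(2+\Im v)\big)\qquad(\Re v\geq0,\ \Im v\geq\tau);
\end{equation}
see \cite[Theorems 9.2 and 9.6(A)]{Tit}. The number of zeros with $0<\gamma\leq T$ is $\frac T{2\pi}\log\frac T{2\pi e}+S(T)+O(1)$. We need two unconditional results of Selberg \cite{Sel}:
\begin{gather}
\int_0^TS(t)^2\,dt\ll T\log\log T,\label{eq:S}\\
\#\{z\in\ZZ:\Re z\geq b,\ 0<\gamma\leq T\}\ll T^{1-b/4}\log T\quad\text{uniformly for }0\leq b\leq\tfrac12.\label{eq:dens}
\end{gather}

Formally, $F(w)=-\sum_q\Lambda(q)q^{-1/2}G(q^{-w})$. This series need not converge near the boundary. The following lemma shows that at a regular point its first terms must nevertheless almost cancel.

\begin{Lem}\label{lem:radial}
Suppose that $\sum_{\nu\leq x}n_\nu^2\ll x^{2d+1}$ for some $d\geq0$, and that $F$ is regular at $i\tau$, where $\tau>0$. Then for $Q\geq3$
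\[
\limsup_{\sigma\searrow0}\ \sigma^{d+2}\Big|\sum_{q\leq Q}\frac{\Lambda(q)}{\sqrt q}\,G(q^{-\sigma-i\tau})\Big|\ll(\log Q)^{-1/2},
\]
with an implied constant independent of $Q$.
\end{Lem}

\begin{proof}
Let $\sigma$ be small, and put
\[
w=\sigma+i\tau,\quad X=1/\sigma,\quad \ell=\log X,\quad h=\ell^{-4/5},\quad V=hX,\quad y=\exp(\ell^{9/10}).
\]
The hypothesis on $n_\nu$ gives, for $x>0$,
\begin{equation}\label{eq:size}
\sum_{\nu\leq x}|n_\nu|\ll x^{d+1},\qquad
\sum_\nu|a_\nu|e^{-\nu x}\ll x^{-d-2},\qquad
\sum_\nu a_\nu^2e^{-2\nu x}\ll x^{-2d-3}.
\end{equation}

\emph{Removing the nearby poles.} Let $B$ be the open disc of radius $\sigma/2$ about $w$. The function
\[
v\longmapsto \nu L(\nu v)-\sum_{z\in\ZZ,\ z/\nu\in B}\frac1{v-z/\nu}
\]
is holomorphic in $B$. Call its value at $w$ $A_\nu$. The subtracted sum is empty for $\nu\geq X$. As $F$ has no pole in $B$, the subtracted terms cancel when they are multiplied by $n_\nu$ and added. Thus
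\begin{equation}\label{eq:FA}
\sum_{\nu\geq1}n_\nu A_\nu=F(w)=O(1).
\end{equation}
For $\nu\leq2X$ the zeros that were removed all occur in the formula (\ref{eq:partial}) for $L(\nu w)$. The other zeros satisfy $|w-z/\nu|\geq\max(\sigma/2,|\gamma-\nu\tau|/\nu)$. Hence
\begin{equation}\label{eq:A}
A_\nu\ll X\sum_{|\gamma-\nu\tau|\leq1}\frac1{1+X|\gamma-\nu\tau|/\nu}+\nu\ell\ll X\ell\qquad(\nu\leq2X).
\end{equation}

\emph{The range $\nu\leq V$.} Here $X/\nu\geq1/h$. Let $M(t)$ be the number of zeros with $|\gamma-t|<h$. The sum over $\gamma$ in (\ref{eq:A}) is
\[
\ll\frac1h\int_{\nu\tau-2}^{\nu\tau+2}\frac{M(t)\,dt}{1+|t-\nu\tau|/h}
\ll\Big(\frac1h\int_{\nu\tau-2}^{\nu\tau+2}M(t)^2\,dt\Big)^{1/2}.
\]
These intervals have bounded overlap, and by (\ref{eq:S})
\[
\int_{-2}^{\tau V+2}M(t)^2\,dt\ll V\big((h\ell)^2+\log\ell\big)\ll V\ell^{2/5}.
\]
Therefore $\sum_{\nu\leq V}|A_\nu|^2\ll X^2V\ell^{6/5}+V^3\ell^2\ll X^2V\ell^{6/5}$. Cauchy's inequality gives
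\[
\sum_{\nu\leq V}|n_\nu A_\nu|\ll XV^{d+1}\ell^{3/5}\ll X^{d+2}\ell^{-1/5}.
\]

\emph{The range $\nu>V$.} Call $\nu$ \emph{bad} if $V<\nu\leq2X$ and there is a zero with $\Re z\geq h/4$ and $|\gamma-\nu\tau|\leq\ell^2+1$. Call all other $\nu>V$ \emph{good}. By (\ref{eq:dens}) the number of bad $\nu$ is $\ll X\ell^3\exp(-\ell^{1/5}/16)\ll X\ell^{-4}$. Hence
\begin{equation}\label{eq:bad}
\sum_{\nu\text{ bad}}|n_\nu|\ll X^{d+1}\ell^{-2},
\end{equation}
and by (\ref{eq:A}) the bad $\nu$ contribute $O(X^{d+2}/\ell)$ to (\ref{eq:FA}).

For good $\nu$ no pole has been removed, so $A_\nu=\nu L(\nu w)$. We claim that
\begin{equation}\label{eq:approx}
L(\nu w)=-\sum_q\Lambda(q)q^{-1/2-\nu w}e^{-q/y}+O(\ell^{-1}2^{-\nu\sigma}).
\end{equation}
For $\nu>2X$ this follows from absolute convergence and $1-e^{-q/y}\leq q/y$. For $\nu\leq2X$ write the main term as
\[
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}L(\nu w+v)\Gamma(v)y^v\,dv,
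\]
and move the part $|\Im v|\leq\ell^2$ of the path to $\Re v=-h/2$. In the region crossed we have $\Re(\nu w+v)\geq h/2$. Since $\nu$ is good, (\ref{eq:partial}) shows that $L(\nu w+v)$ is holomorphic and $O(\ell/h)$ there. The pole at $v=0$ gives $L(\nu w)$. The new path contributes $\ll\ell h^{-2}(y^{-h/2}+y^2e^{-\ell^2})$, which is $O(1/\ell)$ because $y^h=\exp(\ell^{1/10})$. This proves (\ref{eq:approx}).

Put $G_1(u)=\sum_{\nu\text{ good}}a_\nu u^\nu$. Inserting these estimates in (\ref{eq:FA}) and using (\ref{eq:size}), we find
\begin{equation}\label{eq:G1}
\sum_q\frac{\Lambda(q)}{\sqrt q}\,e^{-q/y}\,G_1(q^{-w})=o(X^{d+2}).
\end{equation}

\emph{The terms $q>Q$.} As $G_1(q^{-w})\ll X^{d+2}$, the terms $q>y^2$ in (\ref{eq:G1}) contribute $o(X^{d+2})$. Divide the integers $Q<q\leq y^2$ into blocks $e^m\leq q<e^{m+1}$, where $1\leq m\leq2\ell^{9/10}$. Within a block, the points $w\log q$ have mutual distance at least $\tau e^{-m-1}$, and this exceeds $\sigma m$ for small $\sigma$. The discs of radius $\sigma m/2$ about these points are therefore disjoint. They lie in a rectangle of bounded height in which $\sigma m/2\leq\Re v\leq3\sigma m$. The mean value inequality for $|G_1(e^{-v})|^2$, Parseval's identity and (\ref{eq:size}) give
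\[
\sum_{e^m\leq q<e^{m+1}}|G_1(q^{-w})|^2\ll\frac1{(\sigma m)^2}\int_{\sigma m/2}^{3\sigma m}\sum_\nu a_\nu^2e^{-2\nu x}\,dx\ll(\sigma m)^{-2d-4}.
\]
Since $\sum\Lambda(q)^2/q\ll m$ over a block, the block contributes $\ll X^{d+2}m^{-3/2}$. All blocks together contribute $\ll X^{d+2}(\log Q)^{-1/2}$.

Finally, for fixed $q\leq Q$ we have $e^{-q/y}\to1$. Also $G(q^{-w})-G_1(q^{-w})=o(X^{d+2})$, by (\ref{eq:size}), (\ref{eq:bad}) and $V=o(X)$. The lemma now follows from (\ref{eq:G1}).
\end{proof}

A single term of the sum in Lemma~\ref{lem:radial} is large when the progression $\nu\tau$ resonates with a prime. Such resonance is familiar from the study of $\zeta$ on vertical progressions; see Li and Radziwi\l\l\ \cite{LR}.

To separate different primes we use two results from transcendence theory \cite{Lang}. Let $p$ be a prime and $q$ a power of another prime. By the Gelfond--Schneider theorem, $\log q/\log p$ is transcendental. By the six exponentials theorem, for an irrational $x$ there are at most two primes $p$ such that $p^x$ is algebraic.

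\begin{Theo}\label{thm:main}
Let $(n_\nu)$ be a real sequence with $\sum_{\nu\leq x}n_\nu^2\ll x^{2d+1}$ for some $d\geq0$, and put
\[
c(\theta)=\limsup_{\delta\searrow0}\ \delta^{d+2}\Big|\sum_{\nu\geq1}\nu n_\nu e^{-\nu\delta-2\pi i\nu\theta}\Big|.
\]
Suppose that $c$ is not identically zero, and that for some $1\leq r<2$ the sum of $c(\theta)^r$ over all transcendental $\theta\in(0,1)$ is finite. Then $\Re s=\frac12$ is the natural boundary of $f$.
\end{Theo}

\begin{proof}
The function $c$ has period $1$, and it is bounded by (\ref{eq:size}). Suppose that the conclusion fails. Then $F$ is regular at $i\tau$ for all $\tau$ in an open interval $I\subset(0,\infty)$. Put $\lambda_q=\Lambda(q)q^{-1/2}(\log q)^{-d-2}$ for $q\geq2$. Isolating the term of a prime $p$ in Lemma~\ref{lem:radial} and letting $Q\to\infty$, we obtain
\begin{equation}\label{eq:key}
\lambda_p\,c\Big(\frac{\tau\log p}{2\pi}\Big)\leq\sum_{q\neq p}\lambda_q\,c\Big(\frac{\tau\log q}{2\pi}\Big)\qquad(\tau\in I).
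\end{equation}

Fix $\theta_0$ with $c(\theta_0)>0$, and take it algebraic if that is possible. For large $P$ there is a $\kappa\in\theta_0+\Z$ with $\kappa\asymp\log P$ such that $2\pi\kappa/\log p\in I$ for all primes $p\in[P,2P]$. Apply (\ref{eq:key}) with $\tau=2\pi\kappa/\log p$. The higher powers of $p$ contribute $O(\lambda_pp^{-1/2})$ to the right side, and can be absorbed in the left side. Summing over $p$ gives
\begin{equation}\label{eq:sum}
\frac{P^{1/2}}{(\log P)^{d+2}}\ll\sum_{P\leq p\leq2P}\ \sum_{q:\,p\nmid q}\lambda_q\,c\Big(\frac{\kappa\log q}{\log p}\Big),
\end{equation}
where $q$ runs over prime powers. Only transcendental arguments of $c$ contribute here. Indeed, if $\theta_0$ is algebraic, all the arguments are transcendental by the Gelfond--Schneider theorem. Otherwise $c$ vanishes at all algebraic numbers.

Consider the pairs $(p,q)$ in (\ref{eq:sum}) with $e^m\leq q<e^{m+1}$, where $m\geq0$. There are $O(Pe^m)$ of them. The numbers $\kappa\log q/\log p$ lie in an interval of length $O(m+1)$, and by the six exponentials theorem no value is taken more than twice. So each class modulo $1$ occurs $O(m+1)$ times. By H\"older's inequality and $\lambda_q\ll e^{-m/2}$, the right side of (\ref{eq:sum}) is
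\[
\ll\sum_{m\geq0}e^{-m/2}(Pe^m)^{1-1/r}(m+1)\ll P^{1-1/r}.
\]
Since $1-1/r<1/2$, this contradicts (\ref{eq:sum}) for large $P$.
\end{proof}

The hypothesis is usually easy to check. If $x^{-d-1}\sum_{\nu\leq x}n_\nu e^{-2\pi i\nu\theta}$ tends to a limit, then by partial summation $c(\theta)$ is $(d+1)\Gamma(d+2)$ times the modulus of that limit.

For example, let $n_\nu=\nu^dg(\nu)$, where $g$ is a real multiplicative function with $|g|\leq1$ and non-zero mean value. Then $c(0)>0$, and $c(\theta)=0$ for irrational $\theta$ by Daboussi's theorem \cite{DD}. This covers $n_\nu=\mu^2(\nu)$ and $n_\nu=\varphi(\nu)$. Another example is $n_\nu=\lfloor(\nu+1)\alpha\rfloor-\lfloor\nu\alpha\rfloor$ with $\alpha\in(0,1)$ irrational. Here $c$ is supported on $\Z\alpha+\Z$, with $c(0)>0$ and $c(k\alpha)\ll1/|k|$.

\begin{cor}\label{cor:rational}
Let the $n_\nu$ be integers, infinitely many of them non-zero. If the unit circle is not the natural boundary of $\sum n_\nu u^\nu$, and in particular if this series is a rational function, then $\Re s=\frac12$ is the natural boundary of $f$. For instance, this line is the natural boundary of
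\begin{equation}\label{eq:chi}
\prod_{m\geq1}\frac{\zeta((4m+1)s-2m)}{\zeta((4m+3)s-2m-1)}.
\end{equation}
\end{cor}

\begin{proof}
The series has integer coefficients and radius of convergence $1$. By the P\'olya--Carlson theorem \cite{Car}, such a series either has the unit circle as its natural boundary or is rational. In the second case let $d+1$ be the highest order of its poles on the circle. Then $n_\nu\ll\nu^d$, and the support of $c$ modulo $1$ is finite and non-empty, so Theorem~\ref{thm:main} applies. In (\ref{eq:chi}) the exponents $n_\nu$ with $\nu\geq5$ are the values of the non-principal character modulo $4$.
\end{proof}

The product (\ref{eq:chi}) is used in \cite{BSP} to study $\prod_p(1+p^{-s}+p^{1-2s})$. With $u=p^{-w}$, the logarithm of the Euler factor is
\[
\log(1+u^2)+\sum_{k\geq1}\frac{(-1)^{k-1}}{kp^{k/2}}\Big(\frac u{1+u^2}\Big)^k,
\]
and (\ref{eq:chi}) arises from the term $k=1$. The terms $k\geq2$ lead to further infinite products which converge only for $\Re s>\frac12$. These cannot cancel zeros inside the half-plane, but they can affect the growth at its edge. For this reason Corollary~\ref{cor:rational} does not decide the boundary of that Euler product.

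\section{Zeros off the critical line}

We follow \cite{BSP} in considering the zeros on one ray from the point $\frac12$, and in using prime indices to limit the cancellation between them. The next lemma replaces the counting argument of \cite[Lemma 1]{BSP}. It needs no bound for the number of zeros.

\begin{Lem}\label{lem:cycle}
Let $\PP$ be a set of primes and let $t>0$. There is no finite non-empty set $\X$ of positive reals such that for each $x\in\X$ there are $x'\in\X$, $p\in\PP$ and $n\in\N\setminus\PP$ with
\[
t<\frac xp=\frac{x'}n<2t.
\]
\end{Lem}

\begin{proof}
Suppose that $\X$ is such a set, and choose one $x'$ for each $x$. The map $x\mapsto x'$ has a cycle $x_1,\dots,x_k,x_{k+1}=x_1$, and we may assume that $x_1$ is its largest element. Write $x_j/p_j=x_{j+1}/m_j$ with $p_j\in\PP$ and $m_j\in\N\setminus\PP$. Then $p_1\cdots p_k=m_1\cdots m_k$, so $p_1$ divides some $m_j$. But $m_j<x_{j+1}/t\leq x_1/t<2p_1$. Hence $m_j=p_1\in\PP$, a contradiction.
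\end{proof}

\begin{Theo}\label{thm:off}
Suppose that $\zeta$ has infinitely many non-trivial zeros off the critical line. Let $(n_\nu)$ be real, and let $\PP$ be the set of primes with $n_p>0$. Suppose that for every $\epsilon>0$ the interval $(x,(1+\epsilon)x)$ meets $\PP$ for all large $x$. Then every point of $\Re s=\frac12$ is an accumulation point of poles of $f'/f$ with positive residue, that is, of zeros of $f$ if the $n_\nu$ are integers. In particular the line is the natural boundary.
\end{Theo}

\begin{proof}
By symmetry it suffices to find such a pole of $F$ in each rectangle $0<\Re w<\delta$, $t<\Im w<t'$, where $0<t<t'<2t$. Suppose that some rectangle contains none. There is a $T_0$ such that for every $T\geq T_0$ some $p\in\PP$ satisfies $p>1/\delta$ and $t<T/p<t'$.

Infinitely many $z\in\ZZ$ have positive real and imaginary parts. Each ray from $0$ contains only finitely many of them, since $\Re z<\frac12$, and only finitely many of them have $\gamma<T_0$. So there is such a ray on which the set $\X$ of ordinates of elements of $\ZZ$ is finite, non-empty and contained in $[T_0,\infty)$.

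Let $z\in\ZZ$ lie on this ray, and choose $p\in\PP$ with $z/p$ in the rectangle. The residue of $F$ at $z/p$ is $\sum_\nu n_\nu\,\mathrm{m}(\nu z/p)$, where $\mathrm m$ denotes multiplicity in $\ZZ$. The term $\nu=p$ is positive and the sum is not. Hence $\nu z/p\in\ZZ$ for some $\nu$ with $n_\nu<0$. This zero lies on the same ray, and $\nu\notin\PP$. Thus $\X$ has the property excluded by Lemma~\ref{lem:cycle}.
\end{proof}

\section{The exceptional sequences}

It is shown in \cite[Theorem 3]{BSP} that products of zeta functions with suitable random exponents almost surely have a natural boundary. For the products (\ref{eq:f}) with integer exponents much more is true. As in the proof of the P\'olya--Carlson theorem, we use the continuation to make an integer smaller than $1$.

\begin{Theo}\label{thm:count}
There are only countably many integer sequences $(n_\nu)$, subject to the growth condition in (\ref{eq:f}), for which $\Re s=\frac12$ is not the natural boundary of $f$.
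\end{Theo}

\begin{proof}
Let $t>0$ and $0<r\leq1$ be rational, let $C\in\N$, and put $\epsilon=r^2/2000$. Consider the integer sequences with $|a_\nu|\leq Ce^{\epsilon\nu}$ for which $F$ extends holomorphically to the closed disc $\Delta=\{|w-it|\leq r\}$, with $|F|\leq C$ there. Every exceptional sequence belongs to one of these countably many classes, so it suffices to show that each class is finite. We do this by bounding the first index $V$ at which two members of a class can differ. Implied constants depend only on the class, and we may assume that $V$ is large.

Let $b_\nu$ be the difference of the two sequences $a_\nu$, and $H$ the difference of the two functions $F$. Put
\[
\Phi(w)=2^{Vw}H(w),\qquad g(u)=\sum_{\nu\geq V}b_\nu u^{\nu-V}.
\]
For $\Re w\geq3\epsilon$, the series $H(w)=\sum_{\nu\geq V}b_\nu L(\nu w)$ and (\ref{eq:two}) give $\Phi(w)\ll e^{\epsilon V}$. On all of $\Delta$ we have $\Phi(w)\ll2^{V\Re w}$. Consequently $\Phi\ll e^{3\epsilon V}$ on $\Delta$, and $\Phi\ll e^{-rV/3}$ on the third of $\partial\Delta$ where $\Re w\leq-r/2$. This arc has harmonic measure at least $1/9$ at each point of $|w-it|\leq r/2$. By the two constants theorem,
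\[
\Phi(w)\ll\exp(3\epsilon V-rV/27)\qquad(|w-it|\leq r/2).
\]

On the segment $\Re w=r/4$, $|\Im w-t|\leq r/4$, formula (\ref{eq:two}) gives
\[
\Phi(w)=-\beta g(2^{-w})+O\big(e^{\epsilon V}(2/3)^{rV/4}\big).
\]
Hence $g\ll\exp(3\epsilon V-rV/27)$ on an arc that makes up at least the proportion $r/20$ of the circle $|u|=2^{-r/4}$. On the whole circle $g\ll e^{\epsilon V}$. Since $g(0)=b_V$ is a non-zero integer, Jensen's inequality yields
\[
0\leq\log|b_V|\leq\Big(3\epsilon-\frac{r^2}{540}\Big)V+O(1).
\]
The coefficient of $V$ is negative, so $V$ is bounded. A member of the class is therefore determined by a bounded number of its terms, each of which has finitely many possible values.
\end{proof}

\section{Real exponents}

Theorems~\ref{thm:main} and~\ref{thm:off} hold for real exponents. We now show that in this generality the assumption on the zeros in Theorem~\ref{thm:off} cannot be dropped. The idea is to choose the exponents so that the prime $2$ cancels the singularities of all other prime powers along a segment. We need an almost analytic cut-off function; the construction is a standard one, see Dyn'kin \cite{Dyn}.

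\begin{Lem}\label{lem:cut}
There is a bounded smooth function $\chi(w)$ of $w=\sigma+it$, $\sigma>0$, which vanishes unless $\sigma\leq\frac12$ and $\frac32\leq t\leq\frac72$, equals $1$ near $w_0=\frac52i$, and satisfies $\bar\partial\chi\ll e^{-1/\sigma}$.
\end{Lem}

\begin{proof}
Take a Gevrey function $\phi$ supported in $[\frac32,\frac72]$, equal to $1$ on $[2,3]$, with $|\phi^{(j)}|\leq C^{j+1}j!^{3/2}$ and $C\geq1$. Take a smooth $\omega$ with $0\leq\omega\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi(\sigma+it)=\sum_{j\geq0}\phi^{(j)}(t)\frac{(-i\sigma)^j}{j!}\,\omega\big(4C\sigma\sqrt{j+1}\big).
\]
The $j$th term is at most $C2^{-j}$ in modulus. On applying $\partial_\sigma+i\partial_t$ the sum telescopes. Only terms with $j\geq(4C\sigma)^{-2}-1$ remain, and each is $O(\sigma^{-1}(j+1)2^{-j})$. This gives the bound for $\bar\partial\chi$. The other properties are immediate.
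\end{proof}

\begin{Theo}\label{thm:real}
Suppose that $\zeta$ has at most finitely many non-trivial zeros off the critical line. Then there is a real sequence $n_\nu\ll e^{2\sqrt\nu}$, with $n_\nu>0$ for all large $\nu$, for which $f$ continues holomorphically across a segment of the line $\Re s=\frac12$.
\end{Theo}

\begin{proof}
Write $u=2^{-w}$, $\sigma=\Re w$ and $u_0=2^{-w_0}$. Let $\mathcal B$ be the real Banach space of power series $g(u)=\sum g_\nu u^\nu$ on the unit disc with real coefficients and
\[
\|g\|=\sup_{\sigma>0}|g(2^{-w})|e^{-1/\sigma}<\infty .
\]
By Cauchy's estimate, $|g_\nu|\leq\|g\|\exp(2\sqrt{\nu\log2})$.

Let $\Omega$ be the rectangle $0<\sigma<1$, $1<\Im w<4$. The map $w\mapsto u$ takes it injectively into the lower half of the unit disc. For a large integer $\nu_0$ define
\[
R_g(w)=\sum_{\nu\geq\nu_0}g_\nu\big(L(\nu w)+\beta2^{-\nu w}\big)\qquad(w\in\Omega).
\]
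By the assumption on the zeros, (\ref{eq:two}) and (\ref{eq:partial}), the bracket is holomorphic in $\Omega$ and is $O(\sigma^{-1}3^{-\nu\sigma}\log\nu)$. Moreover
\[
2\sqrt{\nu\log2}\leq\frac3{4\sigma}+\frac43\nu\sigma\log2,\qquad \log3-\frac43\log2>\frac16 .
\]
It follows that
\[
|R_g(w)|\ll\|g\|\,\sigma^{-1}e^{3/(4\sigma)}\sum_{\nu\geq\nu_0}e^{-\nu\sigma/6}\log\nu\leq\eta\|g\|e^{4/(5\sigma)},
\]
where $\eta\to0$ as $\nu_0\to\infty$.

Let $\psi(u)=\chi(w)R_g(w)$ for $w\in\Omega$, and extend $\psi$ by zero to the unit disc. By Lemma~\ref{lem:cut}, $\bar\partial\psi=O(\eta\|g\|)$. The Cauchy transform
\[
K(u)=\frac1\pi\iint_{|v|<1}\frac{\bar\partial\psi(v)}{u-v}\,dA(v)
\]
is therefore also $O(\eta\|g\|)$. It is holomorphic near $u_0$ and near $\bar u_0$, where $\bar\partial\psi$ vanishes. The function $U=\psi-K$ is holomorphic in the unit disc. Put
\[
\mathcal Tg(u)=\beta^{-1}\big(U(u)+\overline{U(\bar u)}\big).
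\]
Then $\mathcal T$ is a linear operator on $\mathcal B$ with two properties: $\mathcal Tg(2^{-w})\ll\eta\|g\|e^{4/(5\sigma)}$ for all $\sigma>0$, and $R_g(w)-\beta\,\mathcal Tg(2^{-w})$ is regular at $w_0$. Fix $\nu_0$ so large that $\|\mathcal T\|<1$.

The function $g^0(u)=2^{1/(1-u)}$ lies in $\mathcal B$ and is holomorphic at $u_0$. Let $g\in\mathcal B$ be the solution of $g=g^0+\mathcal Tg$. Put $n_\nu=g_\nu/\nu$ for $\nu\geq\nu_0$, and $n_\nu=0$ otherwise. Then
\[
F(w)=\big(R_g(w)-\beta\,\mathcal Tg(2^{-w})\big)-\beta g^0(2^{-w})+\beta\sum_{\nu<\nu_0}g_\nu2^{-\nu w},
\]
and each of the three terms is regular at $w_0$. Integrating and exponentiating continues $f$ across a segment.

It remains to check the sign of $n_\nu$. For every $k\geq1$ the coefficient $g^0_\nu$ is at least $(\log2)^k\nu^{k-1}/(k!\,(k-1)!)$. Taking $k=\lfloor\sqrt{\nu\log2}\rfloor$ gives $g^0_\nu\geq\exp\big((2-o(1))\sqrt{\nu\log2}\big)$. By Cauchy's estimate the coefficients of $\mathcal Tg$ are $\ll\exp\big(2\sqrt{\frac45\nu\log2}\big)$. Hence $n_\nu>0$ for all large $\nu$.
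\end{proof}

Theorems~\ref{thm:off} and~\ref{thm:real} together give the following equivalence.

\begin{cor}
The line $\Re s=\frac12$ is the natural boundary of every product (\ref{eq:f}) with real, ultimately positive exponents if and only if $\zeta$ has infinitely many non-trivial zeros off the critical line.
\end{cor}

\end{document}
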